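\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}\newcommand{\bB}{\mathbb B}
\newcommand{\bfV}{\mathbf V}\newcommand{\bfI}{\mathbf I}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}\newcommand{\cI}{\mathcal I}
\newcommand{\sX}{\mathscr X}\newcommand{\sY}{\mathscr Y}\newcommand{\sM}{\mathscr M}
\newcommand{\Wfl}{W^{\mathrm{fl}}}\newcommand{\Wss}{W^{\mathrm{ss}}}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\hvol}{\widehat{\vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
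\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[K-moduli of blow-ups of quartic del Pezzo varieties]{K-moduli of blow-ups of quartic del Pezzo varieties along linear subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thaddeus' moduli space of stable pairs on a genus two curve is the blow-up of a threefold intersection of two quadrics along a line. J.~Zhao identified the K-moduli space of these threefolds with a GIT quotient. We treat blow-ups of $n$-dimensional intersections of two quadrics along $r$-planes for all $n\geq3$ and $r\geq1$. The K-moduli space is non-empty exactly when $r=1$ and $n\leq5$, and it is then a GIT quotient for an explicit polarization. For $n\geq4$, the blow-up of a smooth intersection is K-stable if and only if the center is a free line lying in no plane.
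\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable, and K-polystable Fano varieties form projective moduli spaces; see \cite{Xu25}. Many of the explicitly known components were found by the moduli continuity method, which has three steps.
\begin{enumerate}
\item Find one K-semistable member of the family.
\item Place all K-semistable limits in a concrete parameter space.
\item Compare K-stability with GIT stability on that space.
\end{enumerate}

Let $V\subseteq\bP^{n+2}$ be a smooth $(2,2)$-complete intersection of dimension $n\geq3$, and let $\Lambda\subseteq V$ be an $r$-plane with $r\geq1$. Then $r\leq n/2$ (see \cite{Rei72}), and $\Bl_\Lambda V$ is a Fano manifold of Picard rank two. Let $\sM^K(n,r)$ be the closure, in the K-moduli stack, of the locus of K-semistable blow-ups of this kind.

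For $(n,r)=(3,1)$ these are Thaddeus' moduli spaces of stable pairs on genus two curves. Zhao \cite[Theorems 1.1 and 1.2]{Zha24} proved that $\sM^K(3,1)$ is a GIT moduli stack of pairs $(V,\ell)$, that all smooth members are K-stable, and that forgetting the line gives a morphism to the K-moduli stack of $V$. He asked whether this picture persists in higher dimensions \cite[Problem 4]{Zha24}. We determine $\sM^K(n,r)$ for every $n$ and $r$.

\begin{theorem}\label{thm:main1}
Let $n\geq3$ and $1\leq r\leq n/2$.
\begin{enumerate}
\item The stack $\sM^K(n,r)$ is non-empty if and only if $r=1$ and $n\leq5$.
\item In these cases it is a smooth connected component of the K-moduli stack. Each of its members is the blow-up of a $(2,2)$-complete intersection with canonical singularities along a line in its smooth locus.
\end{enumerate}
\end{theorem}

Let $W$ be the projective variety of pairs consisting of a line $\ell\subseteq\bP^{n+2}$ and a pencil of quadrics containing it. Let $\xi$ and $\eta$ be the Pl\"ucker classes of the line and of the pencil. By \emph{$t$-stability} we mean GIT stability for $\PGL(n+3)$ with respect to $\eta+t\xi$. Put
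\begin{equation}\label{eq:tn}
t_n=\frac{n(7n-11)(n-2)^{n-1}}{4(n+3)(n-1)^n-2(n^2+7n-12)(n-2)^{n-1}}.
\end{equation}
Thus $t_3=\frac5{26}$, which is the slope found in \cite{Zha24}, while $t_4=\frac{136}{439}$ and $t_5=\frac{1215}{3124}$.

\begin{theorem}\label{thm:main2}
Let $n\geq3$, let $V\subseteq\bP^{n+2}$ be a $(2,2)$-complete intersection, and let $\ell$ be a line in its smooth locus. Then $\Bl_\ell V$ is a K-(semi/poly)stable $\bQ$-Fano variety if and only if $(V,\ell)$ is $t_n$-(semi/poly)stable. There is an isomorphism
\[
\sM^K(n,1)\ \simeq\ [\Wss(t_n)/\PGL(n+3)],
\]
and hence an isomorphism of the good moduli spaces. Moreover:
\begin{enumerate}
\item Suppose that $n\geq4$ and $V$ is smooth. If $\ell$ is free and lies in no plane contained in $V$, then $\Bl_\ell V$ is K-stable. Otherwise it is K-unstable.
\item For $n=4$ and for $n=5$ there is a K-semistable blow-up $\Bl_\ell V$ with $V$ K-unstable.
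\end{enumerate}
\end{theorem}

So the GIT description extends to dimensions four and five. The K-stability of all smooth members and the forgetful morphism do not. The case $n=2r+1$, which is the subject of \cite[Problem 4]{Zha24}, has a negative answer.

\begin{corollary}
For $r\geq2$, no blow-up of a smooth $(2,2)$-complete intersection in $\bP^{2r+3}$ along an $r$-plane is K-semistable, and neither is any $\bQ$-Gorenstein degeneration of one.
\end{corollary}

\subsection*{Prior and related works}
The case $n=3$ of both theorems is due to Zhao \cite{Zha24}, whose proof uses anticanonical K3 surfaces. We replace this step by a volume estimate on the limits of the two contractions $\Bl_\ell V\to V$ and $\Bl_\ell V\to\bP^n$. The estimate adapts \cite{Fuj18,Liu18}, and we use it as in \cite{SS17,LX19} to show that a divisor stays Cartier in the limit. This needs the gap theorem for local volumes, which for $n=4,5$ we quote from the recent preprint \cite{OAI26}. Our instability results do not depend on that theorem.

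Spotti and Sun \cite{SS17} found the K-moduli space of $V$ itself. They also pointed out that a destabilizing one-parameter subgroup may leave the locus where the universal family is flat. We deal with this in Proposition \ref{prop:KtoGIT}. Blow-ups of hypersurfaces along linear subspaces were tested against their exceptional divisors in \cite{CGP23}, and Section \ref{sec:planes} applies the same test. The use of Nadel vanishing together with the Lefschetz formula in Proposition \ref{prop:four} follows Cheltsov and Ross \cite{CR26}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation and lists the results we quote. Section \ref{sec:planes} treats $r\geq2$. Section \ref{sec:limits} identifies the limits for $r=1$ and $n\leq5$, and Section \ref{sec:GIT} studies GIT stability. Section \ref{sec:moduli} produces K-semistable members and proves the main theorems. Section \ref{sec:further} records what is left open.

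\section{Preliminaries}\label{sec:prelim}

The ground field is $\bC$, and projective bundles parametrize quotients.

\subsection{Geometry of the blow-ups}
On $X=\Bl_\Lambda V$, let $L$ be the hyperplane class of $V$, let $E$ be the exceptional divisor, and put $H=L-E$. The system $|H|$ is the projection from $\Lambda$, and
\[
-K_X=rL+(n-r-1)H.
\]

Now let $r=1$ and $\bfV=H^0(\bP^{n+2},\cO(1))$. For $p=(\ell,\cP)\in W$, let $V$ be the base scheme of the pencil $\cP$, and let $\bfI\subseteq\bfV$ be the space of linear forms vanishing on $\ell$. If $z_0,z_1$ span a complement of $\bfI$, a basis of $\cP$ has the form
\begin{equation}\label{eq:form}
f_i=x_{i0}z_0+x_{i1}z_1+q_i,\qquad x_{ij}\in\bfI,\quad q_i\in\Sym^2\bfI,\quad i=1,2.
\end{equation}
Put $Q=\det(x_{ij})$. We say that $V$ is \emph{smooth along $\ell$} if $df_1,df_2$ are independent at each point of $\ell$. We call $V$ a \emph{cone} if the pencil can be written in fewer than $n+3$ variables.

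We call $\ell$ \emph{free} if the four forms $x_{ij}$ are independent. By the normal bundle sequence, this is the usual notion when $V$ is smooth. For a free line, complete the $x_{ij}$ to a basis of $\bfI$ by $y_1,\dots,y_{n-3}$. The planes in $V$ through $\ell$ then correspond to the common zeros of $q_1(0,y)$ and $q_2(0,y)$ in $\bP^{n-4}$.

The variety $\bB=\Bl_\ell\bP^{n+2}$ is a $\bP^2$-bundle over $\bP^n=\bP\bfI$. View $f_1,f_2$ as sections of $2L-E=L+H$, and let $X_p\subseteq\bB$ be their zero scheme. Over the open set $\Wfl$ where $\dim X_p=n$, the $X_p$ form a flat Gorenstein family with ample anticanonical class $L+(n-2)H$.

\begin{lemma}\label{lem:flat}
If $p\notin\Wfl$, then $V$ is a cone and is not smooth along $\ell$.
\end{lemma}
\begin{proof}
The two sections vanish on a common prime divisor. If it is $E$, then all $x_{ij}$ are zero. Otherwise $f_i=lm_i$ for linear forms $l,m_1,m_2$, and the differentials are dependent on $\ell\cap\{l=0\}$.
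\end{proof}

If $V$ is smooth along $\ell$, then $X_p=\Bl_\ell V$. On $\bB$, the number $L^iH^{n+2-i}$ is $1$ for $i\geq2$ and $0$ otherwise. So on $X_p$ we have
\begin{equation}\label{eq:vol}
(uL+sH)^n=4(u+s)^n-3s^n-nus^{n-1}.
\end{equation}
The anticanonical volume $\nu_n$ equals $26$, $244$, $2962$ for $n=3,4,5$.

Suppose also that $X=X_p$ is normal. The quadric $Q$ has rank at least $3$. The projection $\pi\colon X\to\bP^n$ is birational and maps $E$ birationally onto $\{Q=0\}$. Hence $G=\pi^*\{Q=0\}-E$ is effective and $\pi$-exceptional, and $K_X=\pi^*K_{\bP^n}+G$. The Zariski decomposition of $-K_X-tE$ is
\begin{equation}\label{eq:zariski}
\begin{cases}(1-t)L+(n-2+t)H,&0\leq t\leq1,\\ (n+1-2t)H+(t-1)G,&1\leq t\leq\frac{n+1}2.\end{cases}
\end{equation}
Integrating the volumes gives the expected vanishing order of $E$:
\begin{equation}\label{eq:SE}
S_X(E)=\tfrac{10}{13},\quad\tfrac{391}{488},\quad\tfrac{7307}{8886}\qquad\text{for } n=3,4,5.
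\end{equation}

\subsection{K-stability}
We follow \cite{Xu25}. For a divisorial valuation $v$ we write $A_X(v)$ for the log discrepancy and $S(U;v)$ for the expected vanishing order on a graded linear series $U$. We put $S_X=S(-K_X;\cdot)$, $\beta_X=A_X-S_X$ and $\delta(X)=\inf A_X/S_X$. The Donaldson--Futaki invariant $\DF$ is normalized to agree with $\beta_X$ on special test configurations. We use the valuative criterion, the openness of K-semistability and the properness of K-moduli spaces without further comment.

\begin{theorem}\label{thm:facts}
Let $X$ be a $\bQ$-Fano variety and $\Gamma$ a reductive group acting on it.
\begin{enumerate}
\item \textup{(\cite{BL22})} The function $\min\{1,\delta\}$ is lower semicontinuous in $\bQ$-Gorenstein families.
\item \textup{(\cite{BLZ22}, \cite[Theorem 1.2]{LXZ22})} If $\delta(X)<1$, there is a special test configuration with $\DF<0$ whose central fiber $X_0$ satisfies $\delta(X_0)=\delta(X)$.
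\item \textup{(\cite{Zhu21})} If $\delta(X)<1$, then $\delta(X)$ is the infimum of $A_X/S_X$ over $\Gamma$-invariant divisorial valuations.
\item \textup{(\cite{Zhu21}, \cite[\S2]{ADL23})} If $\beta_X(F)>0$ for every $\Gamma$-invariant special divisor $F$ over $X$, then $X$ is K-polystable. A special divisor is the unique lc place of an lc pair $(X,\Delta)$ with $-K_X-\Delta$ ample.
\item \textup{(\cite{LX14,BHJ17,LWX21})} Let $X$ be K-semistable. A test configuration of $(X,-K_X)$ with Cohen--Macaulay total space and $\DF=0$ is special, and its central fiber is K-semistable.
\end{enumerate}
\end{theorem}

Let $U$ be a multigraded linear series containing an ample series, and let $B$ be a subvariety. Write $\delta_B(U)$ for the infimum of $A/S(U;\cdot)$ over valuations whose center contains $B$. Let $F$ be a divisor of plt type whose center contains $B$, and let $U^F$ be the refinement of $U$ by $F$. The Abban--Zhuang inequality \cite[\S3]{AZ22} states that
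\begin{equation}\label{eq:AZ}
\delta_B(U)\geq\min\Big\{\frac{A(F)}{S(U;F)},\ \inf_{B'}\delta_{B'}(U^F)\Big\}.
\end{equation}
Here $B'\subseteq F$ runs over the subvarieties mapping onto $B$, and $F$ carries the different.

\subsection{Local volumes}
The local volume $\hvol(y,Y)$ of an $n$-dimensional klt singularity is the infimum of $A_Y(v)^n\vol(v)$ over divisorial valuations centered at $y$.

\begin{theorem}\label{thm:local}
\begin{enumerate}
\item \textup{(\cite{XZ21})} Under a quasi-\'etale Galois cover of germs of degree $m$, the local volume is multiplied by $m$.
\item \textup{(\cite{LX19} for $n=3$, \cite{OAI26} in general)} A singular $n$-dimensional klt germ has local volume at most $2(n-1)^n$.
\end{enumerate}
\end{theorem}

\section{Linear subspaces of dimension at least two}\label{sec:planes}

\begin{prop}\label{prop:planes}
If $V$ is smooth, $r\geq2$ and $X=\Bl_\Lambda V$, then $\beta_X(E)<0$.
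\end{prop}

\begin{proof}
In this proof put $p=r-1$ and $q=n-r$, so that $p+q=n-1$ and $q>p\geq1$. Let
\[
\phi_i^k(u)=\frac{u^i(n-1-u)^{k-i}}{i!\,(k-i)!}.
\]
With $u=r-t$ we have $-K_X-tE=uL+(n-1-u)H$. This class is nef for $0\leq u\leq r$, and $H^n=0$. The divisor $E$ is a complete intersection of two $(1,1)$-divisors in $\bP^{p+1}\times\bP^{q+1}$. Therefore
\[
(-K_X)^n\,\beta_X(E)=n!\int_0^r(u-p)\big(\phi^{n-1}_{p-1}+2\phi^{n-1}_p+\phi^{n-1}_{p+1}\big)\,du.
\]
Since $(n-1)(u-p)=qu-p(n-1-u)$, the integrand multiplied by $n-1$ equals
\[
q(p+2)(\phi^n_{p+1}+\phi^n_{p+2})-p(q+2)(\phi^n_{p-1}+\phi^n_p).
\]
Put $e_j=\phi_j^{n+1}(r)$. Then
\[
\int_0^r\phi_i^n\,du=\sum_{j>i}e_j,\qquad \frac{e_{j+1}}{e_j}=\frac{(p+q+2-j)(p+1)}{(j+1)(q-1)}.
\]
So $\beta_X(E)$ has the sign of
\[
-p(q+2)(e_p+2e_{p+1})+(2q-pq-4p)e_{p+2}+4(q-p)\sum_{j\geq p+3}e_j .
\]
Dividing by $e_{p+2}$ gives
\[
J=-\frac{3p(p+2)(q-1)}{p+1}+2q-pq-4p+\frac{4q(q-p)(p+1)}{(p+3)(q-1)}\,\Sigma,
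\qquad \Sigma=\sum_{j\geq p+3}\frac{e_j}{e_{p+3}}.
\]
For $j\geq p+3$ we have $e_{j+1}/e_j\leq\frac{p+1}{p+4}$, so $\Sigma<\frac{p+4}3$. If $p\geq2$, then
\[
J<-3p(q-1)+2q-pq-4p+\tfrac43q(p+2)=\tfrac13q(14-8p)-p<0.
\]
If $p=1$, then $J=\frac12-\frac72q+2q\Sigma<\frac{3-q}6$, which settles $q\geq3$. For $(p,q)=(1,2)$ we have $\Sigma=\frac75$ and $J=-\frac9{10}$.
\end{proof}

From now on $r=1$.

\section{Limits of a one-parameter family}\label{sec:limits}

Let $n\in\{3,4,5\}$, and let $\sX\to T$ be a $\bQ$-Gorenstein family of $\bQ$-Fano varieties over a smooth affine curve with a point $0$. Assume that over $T\setminus\{0\}$ it is the family attached to a morphism $T\setminus\{0\}\to W$, with all the complete intersections smooth. Extend $L$ and $E$ to Weil divisors on $\sX$ by taking closures, and put $H=L-E$. Put $\cA=H^0(\sX,L)$, a vector bundle on $T$. The family of pairs has a limit $p_0=(\ell_0,\cP_0)$ in the central fiber of $\bP\cA$.

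\begin{theorem}\label{thm:limit}
If the central fiber $X_0$ satisfies $\delta(X_0)\geq0.98$, then $p_0\in\Wfl$, and $\sX$ is the family attached to the extended family of pairs. In particular $X_0\simeq X_{p_0}$.
\end{theorem}

We allow $\delta(X_0)$ to be slightly less than $1$ because this is needed in Proposition \ref{prop:five}.

\subsection{Volume comparison on the two contractions}
Let $D$ be $L$ or $H$. By \cite{BCHM10}, $D$ has an ample model $\sX\dashrightarrow\sY$ over $T$, and this is a birational contraction. So the central fiber $Y_0$ is a prime divisor, namely the birational transform of $X_0$. The other fibers are the complete intersections if $D=L$, and copies of $\bP^n$ if $D=H$.

The transform of $D$ is an ample $\bQ$-Cartier Weil divisor, which we still call $D$. As all fibers are integral, $-K_\sY$ is linearly equivalent over $T$ to $(n-1)L$ or $(n+1)H$, respectively.

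\begin{lemma}\label{lem:compare}
The variety $Y_0$ is klt. The spaces $U_k=H^0(X_0,-kK_{X_0})$ form a graded subseries of the anticanonical series of $Y_0$, and $A_{Y_0}\geq0.98\,S(U;\cdot)$. Moreover $\hvol(y,Y_0)>(n-1)^n$ at every closed point $y$.
\end{lemma}

\begin{proof}
On a common log resolution, let $\Phi$ be the pull-back of $K_\sX$ minus the pull-back of $K_\sY$. It is exceptional and anti-nef over $\sY$, so it is effective by the negativity lemma. Since $(\sX,X_0)$ is plt, so is $(\sY,Y_0)$. Hence $Y_0$ is normal and klt.

Let $\Phi_0\geq0$ be the restriction of $\Phi$ to the strict transform of $X_0$. By adjunction,
\[
A_{Y_0}(v)=A_{X_0}(v)+v(\Phi_0).
\]
Adding $k\Phi_0$ embeds $U_k$ in $H^0(Y_0,-kK_{Y_0})$, and $S(U;v)=S_{X_0}(v)+v(\Phi_0)$. This gives $A_{Y_0}\geq0.98\,S(U;\cdot)$.

Let $v$ be centered at $y$. Vanishing to order $kt$ along $v$ imposes at most $\vol(v)(kt)^n/n!+o(k^n)$ conditions. Hence
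\[
S(U;v)\geq\frac1{\nu_n}\int_0^\infty\max\{0,\nu_n-t^n\vol(v)\}\,dt=\frac n{n+1}\Big(\frac{\nu_n}{\vol(v)}\Big)^{1/n}.
\]
It follows that $\hvol(y,Y_0)\geq(0.98\,n/(n+1))^n\nu_n$. For $n=3,4,5$ this exceeds $10$, $92$, $1075$, while $(n-1)^n$ equals $8$, $81$, $1024$.
\end{proof}

\begin{lemma}\label{lem:cartier}
The divisor $D$ is Cartier on $\sY$.
\end{lemma}

\begin{proof}
Suppose that $D$ has index $m\geq2$ at $y\in Y_0$. Let $\widetilde\sY$ be its index one cover near $y$, and $\tilde y$ the unique point over $y$. The central fiber $\widetilde Y_0$ is klt. It is a quasi-\'etale $\mu_m$-cover of $Y_0$, since $\sY$ is smooth at the smooth points of $Y_0$. By Lemma \ref{lem:compare} and Theorem \ref{thm:local}(1), its local volume at $\tilde y$ exceeds $2(n-1)^n$. By Theorem \ref{thm:local}(2), it is smooth there.

Thus $\widetilde\sY$ is smooth over $T$ near $\tilde y$, and so is the fixed locus of $\mu_m$. This locus contains $\tilde y$, so it dominates $T$. But $\mu_m$ acts freely over $T\setminus\{0\}$, where $D$ is Cartier. This is a contradiction.
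\end{proof}

\subsection{Recovering the blow-up}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For $D=L$, Lemma \ref{lem:cartier} shows that $Y_0$ is a Gorenstein canonical del Pezzo variety of degree $4$. By \cite{Fuj90}, $|L|$ embeds it as a $(2,2)$-complete intersection $V_0$. For $D=H$ we have $H^n=1$ and $h^0(Y_0,H)\geq n+1$, so $Y_0\simeq\bP^n$, again by \cite{Fuj90}. In both cases sections lift by Kawamata--Viehweg vanishing. So $V_0$ is the base scheme of $\cP_0$, and the second model is $\bP\cI$, where $\cI=H^0(\sX,L-E)$.

The module $\cI\subseteq\cA$ is saturated and consists of the linear forms vanishing on the family of lines. Both central fibers are transforms of $X_0$. Hence the projection $V_0\dashrightarrow\bP^n$ from $\ell_0$ is birational. By \eqref{eq:form}, the determinant $Q_0$ of $p_0$ is therefore non-zero.

Next we show that the forms $x_{ij}$ of $p_0$ span a space of dimension at least two. Otherwise $Q_0=l^2$ for a linear form $l$. The sections of $-kK_\sX$ vanishing to order at least $j$ along $E$ form a saturated submodule. As forms on $\bP\cI$ they are divisible by $Q^j$, so they restrict to elements of $U_k$ divisible by $l^{2j}$. By \eqref{eq:SE} we get $S(U;\ord_l)\geq\frac{20}{13}$. This contradicts Lemma \ref{lem:compare}.

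These two facts imply that
\[
X_{p_0}\cap E=\{x_{10}z_0+x_{11}z_1=x_{20}z_0+x_{21}z_1=0\}\subseteq\bP^1\times\bP^n
\]
has dimension at most $n-1$. Its complement in $X_{p_0}$ is $V_0\setminus\ell_0$. So $X_{p_0}$ is an integral complete intersection of dimension $n$. The family $\sX'$ attached to the extended family of pairs is then normal, and it is isomorphic to $\sX$ in codimension one. Both have ample anticanonical class over $T$, so $\sX\simeq\sX'$.
\end{proof}

\section{Variation of GIT for lines in quartic del Pezzo varieties}\label{sec:GIT}

A \emph{filtration} $w$ of $\bfV$ is given by assigning real weights to a basis, which is then called adapted. For a form $f$, let $w(f)$ be the least weight of a monomial in $f$. For a space $\mathbf U$ of forms, let $w(\mathbf U)$ be the largest total weight of a basis. Put $w(\ell)=w(\bfV)-w(\bfI)$. This is the total weight of the quotient filtration on $\bfV/\bfI$.

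An integral filtration degenerates $p\in W$ to the pair defined by the initial forms of $\bfI$ and $\cP$. Its Hilbert--Mumford weight is
\begin{equation}\label{eq:mu}
\mu^t(p,w)=\frac{4-2t}{n+3}\,w(\bfV)+t\,w(\ell)-w(\cP).
\end{equation}
This is unchanged if a constant is added to all weights. The point $p$ is $t$-semistable (resp.\ $t$-stable) if and only if $\mu^t(p,w)\geq0$ (resp.\ $>0$) for all non-constant $w$.

\subsection{Unstable pairs}

\begin{lemma}\label{lem:unstable}
Let $t>0$. The point $p\in W$ is $t$-unstable in each of the following cases.
\begin{enumerate}
\item $V$ is not smooth along $\ell$.
\item $t>\frac4{n+5}$.
\item $t>\frac2{n+4}$ and $\ell$ is not free.
\item The line $\ell$ is free and lies in a plane in $V$, and either $n=4$, $t>\frac14$, or $n=5$, $t>\frac6{17}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:form}. Basis elements that are not mentioned have weight $0$.

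(1) We may assume that $x_{20}=0$. Give weight $-1$ to $z_0$, and weight $1$ to a basis element of $\bfI$ of which $x_{10}$ is a multiple. Then $\mu^t\leq-t$.

(2), (3) Choose $k$ independent elements of $\bfI$ whose span contains all $x_{ij}$, with $k=4$ in case (2) and $k=3$ in case (3). Give them weight $1$, and give $z_0,z_1$ weight $-1$. Then $w(\cP)\geq0$, so
\[
\mu^t\leq\frac{(k-2)(4-2t)}{n+3}-2t<0.
\]

(4) For $n=4$ we have $q_i(0,y)=0$. Giving weight $1$ to the $x_{ij}$ yields $\mu^t\leq\frac{2-8t}7$. For $n=5$ we may assume that $y_2$ divides $q_1(0,y)$ and $y_2^2$ divides $q_2(0,y)$. Give $z_j,y_1,y_2,x_{1j},x_{2j}$ the weights $-1,0,1,2,3$. Then $w(\bfV)=9$, $w(\ell)=-2$ and $w(\cP)\geq3$, so $\mu^t\leq\frac{6-17t}4$.
\end{proof}

\subsection{Stable pairs}
Let $\ell$ be free, and suppose that the discriminant of $\cP$ is non-zero. Let $w$ be a filtration with $w(\bfV)=0$. Choose a basis $f_1,f_2$ of $\cP$ with weights $d_1\leq d_2$ such that $d:=d_1+d_2=w(\cP)$. Let $m$ be the multiplicity of $f_2$ as a root of the discriminant. The coefficient of $\lambda^m$ in $\det(\lambda f_1+f_2)$ is non-zero, so
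\begin{equation}\label{eq:disc}
md_1+(n+3-m)d_2\leq2w(\bfV)=0.
\end{equation}
Choose a basis adapted to both $w$ and the flag $\langle x_{ij}\rangle\subseteq\bfI\subseteq\bfV$, and take the $y_i$ and $z_j$ from it. The form $x_{ij}=\partial f_i/\partial z_j$ has weight at least $d_i-w(z_j)$. So $w(\langle x_{ij}\rangle)\geq2d-2w(\ell)$. Since $w(\bfV)=0$, this gives
\begin{equation}\label{eq:line}
w(\ell)\geq2d+w(y_1)+\dots+w(y_{n-3}).
\end{equation}
We will also use the inequalities
\[
\tfrac14<t_4<\tfrac5{13},\qquad \tfrac6{17}<t_5<\tfrac25.
\]

\begin{prop}\label{prop:stable}
Let $n\in\{4,5\}$. If $V$ is smooth, and $\ell$ is free and lies in no plane in $V$, then $(V,\ell)$ is $t_n$-stable.
\end{prop}

\begin{proof}
Let $w$ be non-constant. A pencil with smooth base locus is GIT stable \cite{AL00}, so $d<0$.

Let $n=4$. The monomial $y_1^2$ occurs in $f_1$ or $f_2$, so $2w(y_1)\geq d_1$. As $m\leq1$, inequality \eqref{eq:disc} gives $d_1+6d_2\leq0$, that is, $d_1\geq\frac65d$. By \eqref{eq:line}, $w(\ell)\geq\frac{13}5d$.

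Let $n=5$. The resultant of $q_1(0,y)$ and $q_2(0,y)$ is non-zero. It has degree $2$ in the coefficients of each form and weight $4$ in each variable. So $4w(y_1)+4w(y_2)\geq2d$, and $w(\ell)\geq\frac52d$.

In both cases $t_nw(\ell)-d>0$.
\end{proof}

\begin{prop}\label{prop:examples}
Consider the pairs \eqref{eq:form} with $\ell$ free and
\[
(q_1,q_2)=\begin{cases}(y_1^2,\ x_{20}x_{21}+y_1^2),&n=4,\\ (y_1y_2,\ x_{10}x_{11}+y_1^2+y_2^2),&n=5.\end{cases}
\]
They are $t_n$-semistable, but their pencils are GIT unstable.
\end{prop}

\begin{proof}
Up to scalars, the discriminants are $\lambda^4\mu^2(\lambda+\mu)$ and $\mu^6(4\mu^2-\lambda^2)$. Each has a root of multiplicity greater than $\frac{n+3}2$, so the pencils are unstable \cite{AL00}. Now fix $w$, and let $f_1,f_2$ denote the basis used in \eqref{eq:disc}.

Let $n=4$. If $y_1^2$ does not occur in $f_2$, then $m=1$. Hence $d\leq0$, and $w(\ell)\geq\frac{13}5d$ as before. Otherwise $2w(y_1)\geq d_2$. Since $m\leq4$, we have $d_2\geq\max\{4d,d/2\}$, so $w(\ell)\geq\max\{4d,\frac94d\}$. In either case $t_4w(\ell)\geq d$.

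Let $n=5$. If $d\leq0$, the bound $w(\ell)\geq\frac52d$ suffices. If $d>0$, then \eqref{eq:disc} forces $d_1<0$ and $m\geq5$. So $f_2$ is the sixfold root, and its restriction to $\{x=0\}$ has rank two. Hence $w(y_1)+w(y_2)\geq d_2>d$. This gives $t_5w(\ell)\geq3t_5d>d$.
\end{proof}

\section{The K-moduli spaces}\label{sec:moduli}

\subsection{Computation of the CM degree}
Put $s=n-2$ and
\begin{align*}
a_n&=s^{n+1}+2(n+1)s^n+\tbinom{n+1}2s^{n-1}=\tfrac12n(7n-11)s^{n-1},\\
b_n&=(n+1)\nu_n-2(s+1)^{n+1}+2s^{n+1}+(n+1)s^n\\
&=2(n+3)(n-1)^n-(n^2+7n-12)s^{n-1},\\
c_n&=(n+1)\nu_n-4(s+1)^{n+1}+3s^{n+1}+(n+1)s^n=8(n-1)^n-(11n-16)s^{n-1}.
\end{align*}
Then $t_n=a_n/b_n$ and $(n+3)c_n=4b_n-2a_n$. The sequence $\rho_n=(\frac{n-1}{n-2})^n$ decreases to $e$. As $8e>17\geq\frac{11n-16}{n-2}$, we have $c_n>0$. Hence $b_n>0$ and $0<t_n<2$.

The inequality $t_n>\frac4{n+5}$ is equivalent to $a_n>c_n$, that is, to $16\rho_n<7n+25+\frac{18}{n-2}$. Since $16\rho_6<62$, we obtain
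\begin{equation}\label{eq:large}
t_n>\frac4{n+5}\qquad\text{for all }n\geq6.
\end{equation}

\begin{prop}\label{prop:CM}
Let $X_p$ be a $\bQ$-Fano variety, and let $w$ be an integral filtration whose limit lies in $\Wfl$. The induced test configuration has
\[
\DF=\frac{c_nw(\bfV)+a_nw(\ell)-b_nw(\cP)}{(n+1)\nu_n}=\frac{b_n}{(n+1)\nu_n}\,\mu^{t_n}(p,w).
\]
\end{prop}

\begin{proof}
Compactify the test configuration trivially to $\overline\sX\to\bP^1$, and let $h$ be the class of a fiber. The spaces $\bfV$, $\bfV/\bfI$ and $\cP$ become vector bundles of degrees $w(\bfV)$, $w(\ell)$ and $w(\cP)$. On the resulting $\bB$-bundle we have $L^{n+3}=w(\bfV)$, $H^{n+2}=0$ and $(L-H)(L^2-w(\ell)Lh)=0$. Therefore
\[
L^iH^{n+3-i}=\begin{cases}w(\bfV),&i\geq3,\\ w(\bfV)-w(\ell),&i=2,\\0,&i\leq1.\end{cases}
\]
The Gorenstein variety $\overline\sX$ has class $(L+H)^2-w(\cP)(L+H)h$, and
\[
-K_{\overline\sX/\bP^1}=L+sH+\big(w(\cP)-w(\bfV)\big)h.
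\]
By Riemann--Roch, $(n+1)\nu_n\DF=-(-K_{\overline\sX/\bP^1})^{n+1}$. Expanding this gives the coefficients $c_n,a_n,b_n$ in the form first written above.
\end{proof}

Let $W^K\subseteq\Wfl$ be the open set where $X_p$ is a K-semistable $\bQ$-Fano variety.

\begin{prop}\label{prop:KtoGIT}
For every $n\geq3$ we have $W^K\subseteq\Wss(t_n)$. Moreover, $W^K$ contains the $t_n$-polystable degeneration of each of its points.
\end{prop}

\begin{proof}
Let $p\in W^K$. Suppose first that $V$ is a cone. Choose coordinates in which $\ell$ is a coordinate line and one variable does not occur in $\cP$. Giving that variable weight $-1$, and the others weight $0$, fixes $p$ and gives $\mu^{t_n}<0$. This contradicts Proposition \ref{prop:CM}. So $V$ is not a cone.

Suppose that $\mu^{t_n}(p,w)<0$ for an integral filtration $w$. Choose a basis $f_1,f_2$ of $\cP$ whose weights $d_1,d_2$ add up to $w(\cP)$. Consider all filtrations $w'\leq w$ with $w'(f_i)\geq d_i$ for $i=1,2$. Any such $w'$ shares an adapted basis with $w$. In a fixed basis adapted to $w$, the conditions on $w'$ define a rational polytope. It is compact because every variable occurs in $\cP$. Only finitely many polytopes arise, since they depend only on the weights of $w$ and on which monomials occur in $f_1,f_2$. So $w'(\bfV)$ attains its minimum at a rational filtration $w'$.

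We have $w'(\cP)=w(\cP)$, $w'(\bfV)\leq w(\bfV)$ and $w'(\ell)\leq w(\ell)$. Thus $\mu^{t_n}(p,w')<0$. The limit pencil is spanned by the $w'$-initial forms of $f_1$ and $f_2$. If it defined a cone, some variable of a suitable adapted basis would occur in neither initial form. Its weight could then be lowered slightly, contradicting minimality. By Lemma \ref{lem:flat} the limit lies in $\Wfl$. Proposition \ref{prop:CM}, applied to a multiple of $w'$, now contradicts K-semistability.

The polystable degeneration of $p$ is its limit under a filtration with $\mu^{t_n}=0$. It lies in $\Wfl$ by Lemmas \ref{lem:flat} and \ref{lem:unstable}(1). It lies in $W^K$ by Theorem \ref{thm:facts}(5).
\end{proof}

\subsection{Existence of K-semistable members}

\begin{prop}\label{prop:four}
Let $n=4$, write $y=y_1$, and let $p$ be the pair \eqref{eq:form} with $\ell$ free and
\[
q_1=x_{20}x_{21}+y^2,\qquad q_2=x_{10}x_{11}.
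\]
Then $X=X_p$ is K-polystable.
\end{prop}

\begin{proof}
The pencil is diagonalizable, with discriminant $\lambda(\lambda^3+\mu^3)^2$. So $X$ is a Fano variety with six nodes. Let $\zeta$ be a primitive cube root of unity, and let $\Gamma$ be generated by the following automorphisms:
\begin{itemize}
\item $\bG_m$, with weight $1$ on $z_0,x_{11},x_{21}$, weight $-1$ on $z_1,x_{10},x_{20}$, and weight $0$ on $y$;
\item the involution $\iota\colon y\mapsto-y$;
\item $\sigma\colon z_0\leftrightarrow z_1$, $x_{i0}\mapsto\zeta^ix_{i1}$, $x_{i1}\mapsto\zeta^ix_{i0}$, $y\mapsto\zeta^2y$.
\end{itemize}
Let $v$ be the valuation of a $\Gamma$-invariant special divisor, with center $Z\subseteq X$. By Theorem \ref{thm:facts}(4) it suffices to show that $\beta_X(v)>0$.

Nadel vanishing gives $H^i(Z,\cO_Z)=0$ for $i>0$. By the Lefschetz formula, $\sigma$ has a fixed point on $Z$. The only $\sigma$-fixed points of $V\cap\{y=0\}$ are the two points $z_0=\pm z_1$ of $\ell$, and $\bG_m$ moves both. So either the image of $Z$ in $V$ is not contained in $\{y=0\}$, or $Z$ contains a $\bG_m$-orbit closure $B\subseteq E$ that dominates $\ell$.

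\emph{First case.} The quotient $V/\iota$ is the smooth quadric fourfold $\{f_2=0\}$, which is K-semistable of index $4$. The quotient map is \'etale at the generic point of the center of $v$, and $v$ is $\iota$-invariant. Hence $S(L;v)\leq\frac14A_X(v)$. Since $|-K_X|$ is a subseries of $|3L|$, which has volume $324$,
\[
244\,S_X(v)\leq324\,S(3L;v)\leq243\,A_X(v).
\]

\emph{Second case.} We show that $\delta_B(-K_X)>1$. As $S_X(E)<1$, by \eqref{eq:AZ} it is enough to prove $\delta_B(U)>1$, where $U$ is the refinement of $-K_X$ by $E$.

On $E$ write $(x_{i0},x_{i1})=\tau_i(-z_1,z_0)$. Then $E\to\ell$ is a toric $\bP^2$-bundle with fiber coordinates $\tau_1,\tau_2,y$, of classes $H-L$, $H-L$, $H$. The divisor $G|_E$ has equation
\[
\tau_2q_1-\tau_1q_2=\tau_2y^2+z_0z_1(\tau_1^3-\tau_2^3).
\]
By \eqref{eq:zariski}, $U$ has a toric movable part $M$ and fixed part $\gamma G|_E$, where
\[
\gamma=\frac1{244}\int_1^{5/2}(5-2t)^4\,dt=\frac{243}{2440}.
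\]
The pieces of $M$ are the complete series $|uL+sH|$. Here $(u,s)=(1-t,2+t)$ for $0\leq t\leq1$, and $(u,s)=(0,5-2t)$ for $1\leq t\leq\frac52$. A monomial of degree $\alpha$ in $\tau$ has degree $s-\alpha$ in $y$ and degree $u+\alpha$ in $z$. So the mean exponents of each $\tau_i$ and of $y$ are
\begin{align*}
s_\tau&=\frac{24}{244}\int_0^{5/2}\!\!\int_0^s\frac\alpha2\,\alpha(u+\alpha)\,d\alpha\,dt=\frac{2257}{2440},\\
s_y&=\frac{24}{244}\int_0^{5/2}\!\!\int_0^s(s-\alpha)\,\alpha(u+\alpha)\,d\alpha\,dt=\frac{1592}{2440}.
\end{align*}
Below we use that, for a torus-invariant series, $S$ cannot decrease when a curve is replaced by a component of one of its torus limits.

Suppose that $B\neq\{\tau_1=\tau_2=0\}$. The ratio $\tau_1:\tau_2$ is constant on $B$. So $B$ lies on a member $F$ of the pencil $\langle\tau_1,\tau_2\rangle$, which is toric after a linear change of the $\tau_i$. It is not a component of $G|_E$, so $S(U;F)=s_\tau<1$. Rescaling $y$ degenerates $B$ to $F\cap\{y=0\}$, and $G|_F$ has degree $3$ over $\ell$. Hence
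\[
S(U^F;B)\leq s_y+3\gamma=\tfrac{2321}{2440}<1.
\]

Suppose that $B=\{\tau_1=\tau_2=0\}$. Let $F$ be the exceptional divisor of the blow-up with weights $(1,3)$ on $(\tau_1,\tau_2)$. Then
\[
S(U;F)=4s_\tau+3\gamma=\tfrac{9757}{2440}<4=A_E(F).
\]
The strict transform of $G|_E$ meets $F$ in the section $\tau_2y^2+z_0z_1\tau_1^3=0$. The curves $\{\tau_1=0\}$ and $\{\tau_2=0\}$ on $F$ have log discrepancies $\frac13$ and $1$, and their $S$-invariants are $s_\tau/3$ and $s_\tau$. Any other curve dominating $\ell$ has log discrepancy $1$ and $S$-invariant at most $s_\tau/3+\gamma<1$. In all cases \eqref{eq:AZ} gives $\delta_B(U)>1$.
\end{proof}

In dimension five we first study a very symmetric member that is only slightly unstable.

\begin{lemma}\label{lem:five}
Let $n=5$, and let $p^*$ be the pair \eqref{eq:form} with $\ell$ free and $q_i=y_i^2$. Then $X=X_{p^*}$ is a $\bQ$-Fano variety with $\delta(X)\geq\frac{100}{101}$.
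\end{lemma}

\begin{proof}
The variety $V$ is smooth where $z\neq0$. At any other point $y=0$, and we may assume that $x_{10}=1$. Eliminating $z_0$ gives the local equation $Qz_1+y_2^2-x_{20}y_1^2=0$, in which $Q$ is a coordinate. So $X$ is canonical.

Let $\Gamma$ be generated by the following automorphisms:
\begin{itemize}
\item $\GL_2$, acting by $(x,z)\mapsto(xg,g^{-1}z)$;
\item the torus $(x_{ij},y_i)\mapsto(s_i^2x_{ij},s_iy_i)$;
\item the exchange of the indices $i=1,2$.
\end{itemize}
The map $\pi\colon X\to\bP^5$ contracts the prime divisor $G$ onto the threefold
\[
Y=\{Q=x_{10}y_2^2-x_{20}y_1^2=x_{11}y_2^2-x_{21}y_1^2=0\}.
\]
So $H^0(X,-kK_X)$ is the space $U_k$ of forms of degree $6k$ with $\ord_Y\geq k$, and $\beta_X=A_{\bP^5}-S(U;\cdot)$.

Let $v$ be a $\Gamma$-invariant divisorial valuation. For a form $f$, put $\tilde v(f)=v(f/y_1^{\deg f})$. Then $\tilde v(y_2)=0$, and we may write
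\[
\tilde v(x_{ij})=\lambda_1,\qquad \tilde v(Q)=2\lambda_1+\lambda_2.
\]
Let $\theta=x_{10}y_2^2/x_{20}y_1^2$. The exchange of indices inverts $\theta$. So $v$ restricts on $\bC(\theta)$ to $\lambda_3\ord_{\theta=\epsilon}$, with $\lambda_3\geq0$ and $\epsilon=\pm1$. Put $g_j=x_{1j}y_2^2-\epsilon x_{2j}y_1^2$, so that $\tilde v(g_j)=\lambda_1+\lambda_3$. The identity $x_{11}g_0-x_{10}g_1=\epsilon y_1^2Q$ shows that $\lambda_2\geq\lambda_3$.

The functions $x_{10},x_{11},g_0,Q,y_1,y_2$ are birational coordinates on $\mathbb A^6$. The wedge of their logarithmic differentials is $\pm y_1\,dx\,dy/(x_{11}g_0Qy_2)$. The induced form on $\bP^5$ has at most simple poles on every birational model, so
\begin{equation}\label{eq:A}
A_{\bP^5}(v)\geq4\lambda_1+\lambda_2+\lambda_3-6\min\{\lambda_1,0\}.
\end{equation}

The valuation $v$ filters $U_k$ by subrepresentations, so $S(U;v)$ can be computed on highest weight vectors. These lie in $\bC[Q,x_{10},x_{20},y_1,y_2]$. Those of a given weight are the products of one fixed monomial with all polynomials in $\theta$ that have degree at most some $e$ and are divisible by some $(\theta-1)^j$. Such polynomials vanish to orders $j,\dots,e$ at $\theta=1$, and to orders $0,\dots,e-j$ at $\theta=-1$. So there are constants $S_1,S_2,S_3$, independent of $v$, such that
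\begin{equation}\label{eq:S}
S(U;v)\leq S_1\lambda_1+S_2\lambda_2+S_3\lambda_3-6\min\{\lambda_1,0\},
\end{equation}
with equality if $\epsilon=1$ or $\lambda_3=0$.

Let $\Pi=\{x=0\}\subseteq\bP^5$. The valuations $\ord_\Pi$, $\ord_E$ and $\ord_G$ have $\lambda=(1,0,0)$, $(0,1,0)$ and $(0,1,1)$. For each of them, \eqref{eq:A} and \eqref{eq:S} are equalities. Hence
\[
\beta_X(v)\geq\lambda_1\beta_X(\ord_\Pi)+(\lambda_2-\lambda_3)\beta_X(E)+\lambda_3\beta_X(G).
\]
We have $\beta_X(E)>0$ by \eqref{eq:SE}. Since $-K_X-tG=(4-2t)L-(3-3t)E$,
\[
S_X(G)\leq\frac1{2962}\int_0^24(4-2t)^5\,dt<1.
\]
The valuation $\ord_\Pi$ comes from the $\bG_m$-action with weights $(-1,0,1)$ on $(z,y,x)$. By Proposition \ref{prop:CM},
\[
\beta_X(\ord_\Pi)=\frac{2(c_5-a_5)}{6\nu_5}=\frac{173}{8886}\in\Big(0,\frac1{50}\Big).
\]
Thus $\beta_X(v)\geq0$ if $\lambda_1\geq0$. If $\lambda_1<0$, then $v(G)\leq v(\{Q=0\})=\lambda_2$, and \eqref{eq:A} gives $A_X(v)\geq2|\lambda_1|$. In all cases $\beta_X(v)\geq-A_X(v)/100$. Now apply Theorem \ref{thm:facts}(3).
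\end{proof}

\begin{prop}\label{prop:five}
Let $n=5$. If $V$ is smooth, and $\ell$ is free and lies in no plane in $V$, then $X=\Bl_\ell V$ is K-semistable.
\end{prop}

\begin{proof}
A pencil of binary quadrics without base points is spanned by two squares. So the weights $(-1,0,1)$ on $(z,y,x)$ degenerate $p=(V,\ell)$ to $p^*$. By Lemma \ref{lem:five} and Theorem \ref{thm:facts}(1), $\delta(X)\geq\frac{100}{101}$.

Suppose that $\delta(X)<1$, and take the special test configuration $\sX$ of Theorem \ref{thm:facts}(2). Theorem \ref{thm:limit} applies to it. The module $H^0(\sX,L)$ is $\bG_m$-equivariant, so it is the Rees module of an integral filtration $w$ of $\bfV$. Hence $\sX$ is the test configuration induced by $w$. By Proposition \ref{prop:CM} we get $\mu^{t_5}(p,w)<0$, which contradicts Proposition \ref{prop:stable}.
\end{proof}

\subsection{K-moduli and the VGIT quotient}

\begin{prop}\label{prop:open}
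The natural morphism from $[W^K/\PGL(n+3)]$ to the K-moduli stack is an open immersion.
\end{prop}

\begin{proof}
Let $X=X_p$ with $p\in W^K$. On $\bB$, the line bundles $-H$, $-2H$, $-L+bH$ and $-2L+bH$ have no cohomology, for every integer $b$. The Koszul resolution of $\cO_X$ then shows that $\cO_X$, $L$, $H$, $E$ and $L+H$ have no higher cohomology on $X$. It also gives
\[
H^0(X,L)=\bfV,\qquad H^0(X,H)=\bfI,\qquad h^0(X,E)=1,
\]
and $H^0(X,L+H)=H^0(\bB,L+H)/\cP$.

So in any deformation of $X$ over an Artin ring, $L$ and $H$ extend uniquely and all these sections lift. Multiplication by the section of $L-H$ defines a deformation of $\bfI\subseteq\bfV$, and hence of $\bB$, in which the deformation of $X$ embeds. The sections of $L+H$ vanishing on it deform $\cP$, and they cut it out by flatness. This construction is inverse to $p\mapsto X_p$. Thus the morphism is \'etale.

It remains to show that each isomorphism $X_p\simeq X_{p'}$ comes from a unique element of $\PGL(n+3)$. For this it suffices that the isomorphism preserves $L$ and $H$. Take a one-parameter smoothing of $X_p$ within the family. By \'etaleness at $p'$, both pairs of nef line bundles extend as nef line bundles. On a general fiber the Picard group is $\mathbb ZL\oplus\mathbb ZH$, and the nef cone is spanned by $L$ and $H$. By \eqref{eq:vol}, these are the only nef classes of degrees $4$ and $1$. So the two pairs agree on the general fibers, and hence on the integral central fiber.
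\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
For $r\geq2$, the stack $\sM^K(n,r)$ is empty by Proposition \ref{prop:planes}. By openness of K-semistability, this also proves the corollary in the introduction.

For $r=1$ and $n\geq6$, the set $\Wss(t_n)$ is empty by \eqref{eq:large} and Lemma \ref{lem:unstable}(2). So $W^K$ is empty by Proposition \ref{prop:KtoGIT}. In this range two quadrics in $\bP^{n-4}$ always meet, so every free line lies in a plane. All the assertions follow for these $n$.

Let $r=1$ and $n\leq5$. The set $W^K$ is non-empty, by \cite{Zha24} for $n=3$ and by Propositions \ref{prop:four} and \ref{prop:five} for $n=4,5$. It is smooth and irreducible. By Proposition \ref{prop:open}, $[W^K/\PGL(n+3)]$ is open in the K-moduli stack. Every point of its closure is the central fiber of a family as in Section \ref{sec:limits}. So it is also closed, by Theorem \ref{thm:limit}. Hence it equals $\sM^K(n,1)$ and is a smooth connected component.

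By Proposition \ref{prop:KtoGIT}, $W^K$ is a saturated open subset of $\Wss(t_n)$. Its good quotient is therefore open in the irreducible GIT quotient. It is also proper, being a component of the K-moduli space. Thus $W^K=\Wss(t_n)$. On both sides, the polystable points are the closed points of the stack, and the stable points are the closed points with finite stabilizer. This proves the equivalence of the stability notions.

For $p\in W^K$, Lemma \ref{lem:unstable}(1) shows that $V$ is smooth along $\ell$. So $X_p=\Bl_\ell V$, and $V$ is canonical. Finally, Theorem \ref{thm:main2}(1) follows from Lemma \ref{lem:unstable}(3),(4) and Proposition \ref{prop:stable}. Theorem \ref{thm:main2}(2) follows from Proposition \ref{prop:examples}, because a K-semistable $(2,2)$-complete intersection is GIT semistable \cite{SS17}.
\end{proof}

\section{Further discussion}\label{sec:further}

Theorem \ref{thm:main2} reduces the classification of the singular K-polystable members in dimensions four and five to a GIT computation. We have not carried that computation out.

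The threefolds of \cite{Zha24} also generalize to Thaddeus' moduli spaces on curves of genus $g\geq3$. Their K-stability \cite[Problem 2]{Zha24} is not settled here. The argument of Section \ref{sec:limits} needs the anticanonical volume to be a large fraction of the volume of projective space, and we do not know how to remove this requirement.

\begin{thebibliography}{BCHM10}
\bibitem[ADL23]{ADL23} K.~Ascher, K.~DeVleming and Y.~Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. 232 (2023).
\bibitem[AL00]{AL00} D.~Avritzer and H.~Lange, \emph{Pencils of quadrics, binary forms and hyperelliptic curves}, Comm. Algebra 28 (2000).
\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022).
\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
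\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).
\bibitem[BL22]{BL22} H.~Blum and Y.~Liu, \emph{Openness of uniform K-stability in families of $\bQ$-Fano varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem[BLZ22]{BLZ22} H.~Blum, Y.~Liu and C.~Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. 26 (2022).
\bibitem[CGP23]{CGP23} L.~Campo, T.~Duarte Guerreiro and E.~Paemurru, \emph{Blowups of smooth hypersurfaces, their birational geometry and divisorial stability}, arXiv:2311.11386.
\bibitem[CR26]{CR26} I.~Cheltsov and J.~Ross, \emph{K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.
\bibitem[Fuj90]{Fuj90} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.
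\bibitem[Fuj18]{Fuj18} K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. 140 (2018).
\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. 154 (2018).
\bibitem[LWX21]{LWX21} C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. 34 (2021).
\bibitem[LX14]{LX14} C.~Li and C.~Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. 180 (2014).
\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. 168 (2019).
\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).
\bibitem[OAI26]{OAI26} OpenAI, \emph{The ordinary-double-point gap in every dimension}, preprint, September 2026, \url{github.com/openai/math}.
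\bibitem[Rei72]{Rei72} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.
\bibitem[SS17]{SS17} C.~Spotti and S.~Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl. Math. Q. 13 (2017).
\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.
\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).
\bibitem[Zha24]{Zha24} J.~Zhao, \emph{K-stability of Thaddeus' moduli of stable bundle pairs on genus two curves}, with an appendix by B.~Church and J.~Zhao, arXiv:2412.18064.
\bibitem[Zhu21]{Zhu21} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. 226 (2021).
\end{thebibliography}

\end{document}
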